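\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Complete stable surfaces of arbitrary constant mean curvature
in Killing submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete stable surfaces of constant mean curvature $H$ in a three-manifold
which fibers over a surface $M$ along a unit Killing field. For the homogeneous
spaces $\E(\kappa,\tau)$, Meeks, P\'erez and Ros conjectured a sharp bound for $H$
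which involves only the curvature of $M$. We show that no bound in terms of $M$
exists when the bundle curvature is allowed to vary.

For every closed oriented Riemannian surface $M$ and every $H\geq0$, we construct a
Killing submersion over $M$ containing a complete stable immersed plane of mean
curvature $H$ whose angle function changes sign. In particular, every value of $H$
occurs over the round sphere, the Euclidean plane and the hyperbolic plane.

For $H=0$ the base can be any complete oriented surface, and the metric can be taken
to be the product metric outside the fibers over an arbitrarily small disk.
\end{abstract}

\section{Introduction}

A complete two-sided stable surface of constant mean curvature in $\R^3$ is a plane
(\cite{dCP}, \cite{FCS}, \cite{LR}). In a curved ambient space there are many more
stable surfaces, and the first question is which mean curvatures they can have.

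Rosenberg gave a general answer in terms of the scalar curvature (see \cite{Ro}):
{\it if a three-manifold satisfies $3H^2+\frac12{\rm Scal}\geq c>0$, then it contains
no complete non-compact stable surface of constant mean curvature $H$.} A sharper
answer is expected in the presence of a Killing field, because its normal component
solves the Jacobi equation.

The purpose of this paper is to decide whether a unit Killing field is enough. Let
$(M,g)$ be a complete, connected, oriented surface with Gauss curvature $\kappa$ and
area form $dA$. Given a $1$-form $\alpha$ on $M$, put
$$\E_\alpha=\big(M\times\R,\ g+(dz+\alpha)^2\big),\qquad d\alpha=2\tau\,dA .$$
The projection $\pi:\E_\alpha\to M$ is a {\it Killing submersion}: it is a Riemannian
submersion whose fibers are the orbits of the unit Killing field $\xi=\partial_z$.
The function $\tau$ is its {\it bundle curvature}. When $\kappa$ and $\tau$ are
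constant, $\E_\alpha$ is locally the homogeneous space $\E(\kappa,\tau)$.

An {\it $H$-surface} is a two-sided immersed surface $\Sigma$ of constant mean
curvature $H$ with respect to a unit normal $N$. Its {\it angle function} is
$\nu=\langle N,\xi\rangle$. It is {\it stable} if
$$Q(f)=\int_\Sigma|\nabla f|^2-Vf^2\geq0,\qquad V=|A|^2+{\rm Ric}(N),$$
for every compactly supported $f$, where $A$ is the second fundamental form. Since
${\rm Scal}=2\kappa-2\tau^2$, Rosenberg's theorem excludes complete non-compact
stable $H$-surfaces when
\begin{equation}\label{ros}
\inf\,(3H^2+\kappa-\tau^2)>0 .
\end{equation}
The natural candidate to replace this condition is
\begin{equation}\label{sharp}
\inf\,(4H^2+\kappa)>0 ,
\end{equation}
because $V=4H^2+\kappa$ on a vertical cylinder of mean curvature $H$, whatever the
function $\tau$ is. Our main result shows that neither \eqref{sharp} nor any other
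condition on $H$ and a closed base can take the place of \eqref{ros}.

\medskip
{\bf Theorem \ref{main}:}
{\it Let $M$ be a closed oriented Riemannian surface and let $H\geq 0$. There is a
smooth $1$-form $\alpha$ on $M$ such that $\E_\alpha$ contains a complete stable
$H$-surface, diffeomorphic to $\R^2$, whose angle function changes sign. It is the
universal cover of a closed embedded surface in the quotient of $\E_\alpha$ by a
vertical translation.}
\medskip

We now recall what was known about \eqref{sharp}.

In $\Hy^2\times\R$, Nelli and Rosenberg \cite{NR} excluded $H>1/\sqrt3$. Meeks,
P\'erez and Ros \cite{MPRo} conjectured that the right threshold is $1/2$, and more
generally that \eqref{sharp} is the right condition in $\E(\kappa,\tau)$. Manzano,
P\'erez and Rodr\'{\i}guez \cite{MPR} improved \eqref{ros} in these spaces, and
obtained the conjectured bound for parabolic surfaces by showing that $\nu$ cannot
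change sign on them; see also \cite{MR}.

For general Killing submersions, Lerma and Manzano \cite{LM} proved that a compact
orientable stable $H$-surface is either a minimal section or everywhere tangent to
the fibers. Their result for complete surfaces \cite[Corollary 4.5]{LM} needs an
additional curvature hypothesis, and they point to the case of $\E(\kappa,\tau)$ as
a reason to expect that it is not optimal. Theorem \ref{main} shows that their
dichotomy does not extend to complete surfaces, and that any improved hypothesis must
still involve $\tau$.

Our surfaces consist of two sheets over $M$ joined by helicoidal necks. The bundle
curvature lets us prescribe $\nu$ on a neck, and $\nu$ determines the Jacobi operator
there. We choose it so that the necks couple the sheets very weakly. On the universal
cover each sheet has a spectral gap, which outweighs this coupling. The fact that a
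non-amenable cover of an unstable surface may be stable goes back to an example of
Schoen, described in \cite{MPRo}, and the gap comes from the work of Kesten \cite{Ke}
and Brooks \cite{Br}. To pass from $H=0$ to $H>0$ we first solve the equation modulo
finitely many functions and then remove them by a fixed point argument, a scheme
familiar from the work of Kapouleas \cite{Ka}.

The paper is organized as follows.

In Section 2 we construct a family of explicit minimal surfaces and estimate their
second variation.

In Section 3 we deal with $H=0$, where the base need not be compact:

\medskip
{\bf Theorem \ref{minimal}:}
{\it Let $M$ be a complete oriented surface and $U\subset M$ a non-empty open set.
There is a smooth $1$-form $\alpha$ with compact support in $U$ such that $\E_\alpha$
contains a complete stable minimal surface, diffeomorphic to $\R^2$, whose angle
function changes sign.}
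\medskip

In Section 4 we deal with $H>0$. We establish estimates which do not depend on the
number of necks, and then prove Theorem \ref{main}.

\section{The geometry of helicoidal necks}

The Jacobi operator of an $H$-surface is $L=\Delta+V$. It is the linearization of
$2H$ under normal variations, so $L\nu=0$. If the surface is a graph $z=\varphi$ and
$a=d\varphi+\alpha$, then for the upward normal
\begin{equation}\label{graph}
\nu=\frac1{\sqrt{1+|a|^2}},\qquad
2H=\dv\bigg(\frac{a^\sharp}{\sqrt{1+|a|^2}}\bigg),
\end{equation}
where the divergence is that of $M$. We write $J$ for the rotation by a right angle
in $TM$, and $D_s(p)$ for the open geodesic disk of center $p$ and radius $s$.

In geodesic polar coordinates, $g=dr^2+r^2j^2d\vartheta^2$, where $j$ is a smooth
function of the normal coordinate $x=re^{i\vartheta}$. Integrating the equation
$(rj)_{rr}=-\kappa\,rj$ twice gives
\begin{equation}\label{jac}
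j=1+r^2F,\qquad F(x)=-\int_0^1s(1-s)\,(\kappa j)(sx)\,ds,
\end{equation}
and $F$ is smooth.

The construction depends on the following data:
\begin{itemize}
\item an even number of points $p_1,\dots,p_k$, and a radius $R$ smaller than the
injectivity radius at each of them, such that the disks $D_i=D_R(p_i)$ have disjoint
closures;
\item a constant $\lambda>0$ and, for each $i$, a {\it profile} $\omega_i$, that is, a
smooth even function $\omega_i\geq0$ with compact support in $(-R,R)$ and equal to
$\lambda$ near $0$.
\end{itemize}
Take a closed topological disk $D\subset M$ containing all the $\overline{D}_i$ in
its interior. Since $\sum(-1)^i=0$, there is a smooth map
$\sigma:M\setminus\{p_1,\dots,p_k\}\to\R/2\pi\Z$ which equals $(-1)^i\vartheta$ on
$D_i$ and is constant outside $D$. Define
\begin{equation}\label{alpha}
a=\begin{cases}(-1)^i\,\omega_i(r)\,j\,d\vartheta&\text{on }D_i,\\
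0&\text{on }M_0=M\setminus\bigcup D_i,\end{cases}
\qquad\qquad \alpha=a-\lambda\,d\sigma .
\end{equation}
Near $p_i$ we have $\alpha=(-1)^i\lambda F\,r^2d\vartheta$. Hence $\alpha$ is smooth
on $M$, and it is supported in $D$.

Let $\E'_\alpha$ be the quotient of $\E_\alpha$ by the translation
$z\mapsto z+2\pi\lambda$. Let $\Sigma\subset\E'_\alpha$ be the union of the two graphs
$$\Sigma^+=\{z=\lambda\sigma\},\qquad \Sigma^-=\{z=\lambda\sigma+\pi\lambda\}$$
and the fibers over the points $p_i$. We call the part of $\Sigma$ over
$\overline D_i$ the $i$-th {\it neck}. We denote the union of the necks by
$\mathcal N$, and the part of $\Sigma$ over $M_0$ by $\Sigma_0$. We use the same
letters for their preimages in a covering of $\Sigma$.

\begin{lemma}\label{model}
$\Sigma$ is a connected, two-sided, properly embedded minimal surface. Each neck is
an annulus with coordinates $(r,\vartheta)\in[-R,R]\times\R/2\pi\Z$, in which the
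induced metric and the angle function are
\begin{equation}\label{neck}
dr^2+j^2W^2d\vartheta^2,\qquad \nu=\frac rW,\qquad
\text{where } W=\sqrt{r^2+\omega_i(r)^2}.
\end{equation}
The set $\Sigma_0$ consists of two isometric copies of $M_0$, on which $\nu=\pm1$ and
$V=0$.
\end{lemma}

\begin{proof}
The $i$-th neck is the image of the embedding
$$(r,\vartheta)\longmapsto
\big(\exp_{p_i}(r\cos\vartheta,r\sin\vartheta),\ (-1)^i\lambda\vartheta\big).$$
The part $r>0$ lies in $\Sigma^+$ and the part $r<0$ lies in $\Sigma^-$. So $\Sigma$
is a smooth connected surface, closed as a subset. It bounds the region
$0<z-\lambda\sigma<\pi\lambda$, and we let $N$ point into this region.

The form $dz+\alpha$ restricts to $a$ on both graphs. This gives the induced metrics.
The values of $\nu$ follow from \eqref{graph}, since $|a|=\omega_i/r$ on $D_i$. On
$D_i\setminus\{p_i\}$ the vector field
$a^\sharp/\sqrt{1+|a|^2}=(-1)^i(\omega_i/W)\,J\nabla r$ is the rotated gradient of a
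function of $r$, so it is divergence free. Thus $\Sigma^\pm$ are minimal, and so is
$\Sigma$ by continuity. Finally, $L\nu=0$ gives $V=0$ on $\Sigma_0$.
\end{proof}

For each segment $\{\vartheta={\rm const}\}$ of a neck, set
\begin{equation}\label{gamma}
\gamma(\vartheta)=\frac\lambda R-\frac12\int_{-R}^R\frac{W/j-\lambda}{r^2}\,dr .
\end{equation}
The integrand is smooth by \eqref{jac}. The next lemma says that $1/\gamma$ measures
how strongly the neck couples the two sheets.

\begin{lemma}\label{coupling}
Suppose that $\gamma\geq\gamma_*>0$ on all the necks. Then there is a smooth function
$u>0$ on $\mathcal N$ such that
\begin{equation}\label{key}
Q(f)\geq\int_{\Sigma_0}|\nabla f|^2
+\int_{\mathcal N}u^2\big(\partial_r(f/u)\big)^2
-\frac1{\gamma_*}\int_{\partial\Sigma_0}f^2\,d\vartheta
\end{equation}
for every compactly supported $f$ on any covering of $\Sigma$.
\end{lemma}

\begin{proof}
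Fix $\vartheta$, and denote $\partial_r$ by a prime. Since $\nu$ depends only on $r$,
the equation $L\nu=0$ says that $\nu$ solves
\begin{equation}\label{ode}
(jWy')'+V\,jW\,y=0 .
\end{equation}
Let $G$ be a function on $[-R,R]\setminus\{0\}$ such that $G'=-W/(jr^2)$ and
$G-\lambda/r$ extends smoothly to $r=0$. By \eqref{gamma}, $G(R)-G(-R)=2\gamma$. We fix
the additive constant so that $G(\pm R)=\pm\gamma$. As $G$ decreases on each side of
$0$, it has the sign of $r$.

Therefore $u=\nu G$ is smooth and positive, with $u(0)=1$. It also solves \eqref{ode},
because $jW\nu^2G'=-1$. At $r=\pm R$ we have $u=\gamma$ and $jWu'=\mp1$. Integrating by
parts,
$$\int_{-R}^R(f'^2-Vf^2)\,jW\,dr
=\int_{-R}^Ru^2\big((f/u)'\big)^2\,jW\,dr-\frac{f(R)^2+f(-R)^2}{\gamma}.$$
We integrate in $\vartheta$, use $|\nabla f|^2\geq f'^2$, and recall that $V=0$ on
$\Sigma_0$.
\end{proof}

To absorb the last term of \eqref{key} we use the following form of the spectral gap
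of non-amenable coverings (compare \cite{Br}). No boundary condition is imposed in it.

\begin{lemma}\label{gap}
Let $S$ be a compact connected Riemannian surface with non-empty boundary and negative
Euler characteristic. There is a constant $C(S)$ such that every compactly supported
$f$ on the universal cover $\wt S$ satisfies
$$\int_{\partial\wt S}f^2\leq C(S)\int_{\wt S}|\nabla f|^2 .$$
\end{lemma}

\begin{proof}
The group $\Gamma=\pi_1(S)$ is free on generators $s_1,\dots,s_n$, with $n\geq2$. The
adjacency operator of its Cayley tree has norm $2\sqrt{2n-1}<2n$ (see \cite{Ke}). Thus
every finitely supported $m:\Gamma\to\R$ satisfies
\begin{equation}\label{tree}
\sum_{x}m(x)^2\leq C\sum_{x,l}\big(m(x)-m(xs_l)\big)^2 .
\end{equation}
Take a compact connected Lipschitz domain $K\subset\wt S$ whose translates cover
$\wt S$, and such that each $K\cap s_lK$ has interior points. Let $m(x)$ be the mean of
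$f$ on $xK$. The Poincar\'e and trace inequalities on $K$ give
\begin{align*}
\big(m(x)-m(xs_l)\big)^2&\leq C\int_{xK\cup xs_lK}|\nabla f|^2,\\
\int_{xK\cap\partial\wt S}f^2&\leq C\,m(x)^2+C\int_{xK}|\nabla f|^2 .
\end{align*}
The translates of $K$ have bounded overlap. The lemma follows by summing over $x$ and
using \eqref{tree}.
\end{proof}

\begin{remark}\label{inj}
Let $S\subset\Sigma$ be a compact connected subsurface such that no component of
$\overline{\Sigma\setminus S}$ is a closed disk. Then $\pi_1(S)\to\pi_1(\Sigma)$ is
injective. So the preimage of $S$ in the universal cover $\wt\Sigma$ is a disjoint
union of copies of $\wt S$.
\end{remark}

\section{Complete stable surfaces with $H=0$}

\begin{theorem}\label{minimal}
Let $M$ be a complete oriented surface and $U\subset M$ a non-empty open set. There is
a smooth $1$-form $\alpha$ with compact support in $U$ such that $\E_\alpha$ contains a
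complete stable minimal surface, diffeomorphic to $\R^2$, whose angle function changes
sign.
\end{theorem}

\begin{proof}
Take $k=4$ and $D\subset U$. By \eqref{jac}, $1/j\leq1+Cr^2$ near the four points, and
we choose $R$ so small that $CR^2\leq1/2$. Take any profiles with
$\omega_i\leq\lambda$. Then $W\leq\lambda+r^2/(2\lambda)$, so the integrand in
\eqref{gamma} is at most $C\lambda+1/\lambda$. Hence
\begin{equation}\label{large}
\gamma\geq\frac{\lambda}{2R}-\frac R\lambda .
\end{equation}

Let $S=M_0$ if $M$ is compact, and $S=D\cap M_0$ otherwise. The two copies of $S$ in
$\Sigma_0$ contain $\partial\Sigma_0$, have negative Euler characteristic, and satisfy
the hypothesis of Remark \ref{inj}. By Lemma \ref{gap}, every compactly supported $f$
on $\wt\Sigma$ satisfies
$$\int_{\partial\Sigma_0}f^2\,d\vartheta\leq C'\int_{\Sigma_0}|\nabla f|^2 .$$
The constant $C'$ does not depend on $\lambda$, because the metric of $\Sigma_0$ does
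not. For large $\lambda$, \eqref{large} gives $\gamma\geq C'$, and then $\wt\Sigma$ is
stable by \eqref{key}.

The surface $\wt\Sigma$ is complete, since $\Sigma$ is properly embedded. It is a
plane, since $\pi_1(\Sigma)$ is infinite. Its immersion in $\E'_\alpha$ lifts to
$\E_\alpha$, and $\nu$ takes both values $\pm1$.
\end{proof}

\section{Complete stable surfaces with $H>0$}

From now on $M$ is closed and $H>0$ is fixed. We work with the metric $\eps^{-2}g$ for
small $\eps>0$, and look for a surface of mean curvature
$$h=\eps H .$$
Lengths and norms refer to the rescaled metric. Its curvature is $O(\eps^2)$, and
$j\to1$ smoothly on disks of fixed radius, uniformly in the center. We call a constant
{\it absolute} if it depends on none of $M$, $H$, $\eps$ and the profiles. Other
constants may depend on $M$ and on the family of profiles chosen below, but never on
$\eps$. For a finite list of numbers, $|\cdot|$ is the maximum norm.

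Take a maximal set of points at mutual distances at least $10$, and discard one of them
if their number is odd. This gives $p_1,\dots,p_k$, with $k$ even, such that every
point of $M$ is within distance $30$ of some $p_i$. We perform the construction of
Section 2 with
$$R=\lambda=1 .$$

Fix a smooth function $\zeta\geq0$ with compact support in $(2,3)$ and
$2\pi\int\zeta(r)\,r\,dr=1$. Let $\bar\zeta_i$ be the function $\zeta(r)/j$ in polar
coordinates at $p_i$, so that $\int_M\bar\zeta_i=1$. Let $\zeta_i^\pm$ be its lift to
$\Sigma^\pm$, extended by zero to $\Sigma$. We say that a function $f$ is
{\it admissible} in either of the following cases:
\begin{itemize}
\item[(a)] $f$ is defined on $\Sigma$, and $\int_\Sigma f\zeta_i^\pm=0$ for all $i$
and both signs;
\item[(b)] $f$ is defined on $\wt\Sigma$ and has compact support.
\end{itemize}

\begin{lemma}\label{uniform}
There is an absolute constant $C_0\geq1$ such that, for small $\eps$, every admissible
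$f$ satisfies
$$\int_{\Sigma_0}f^2+\int_{\partial\Sigma_0}f^2\,d\vartheta
\leq C_0\int_{\Sigma_0}|\nabla f|^2 .$$
\end{lemma}

\begin{proof}
The Voronoi cell of $p_i$ is star-shaped, contains $D_5(p_i)$ and has radius at most
$30$. Integrating along the radial segments of these cells gives, on any covering,
$$\int_{\Sigma_0}f^2\leq C\int_{\partial\Sigma_0}f^2\,d\vartheta
+C\int_{\Sigma_0}|\nabla f|^2,$$
with $C$ absolute. It remains to bound the boundary term. In case (a), we apply the
Poincar\'e and trace inequalities on the disjoint annuli $1\leq r\leq4$ of each sheet,
where $f$ has zero mean with respect to $\zeta_i^\pm$.

In case (b), let $p_{i'}$ be a nearest neighbor of $p_i$, so that
$10\leq d(p_i,p_{i'})\leq61$. If $y$ lies on the segment joining them and
$l\neq i,i'$, the triangle inequality gives
$$d(p_l,y)\geq d(y,p_{i'})\qquad\text{and}\qquad d(p_l,y)\geq10-d(y,p_{i'}).$$
So $d(p_l,y)\geq5$. Let $S_i\subset M_0$ be the closed $2$-neighborhood of the
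segment, with $D_i$ and $D_{i'}$ removed. For small $\eps$, the $S_i$ are bi-Lipschitz
to one fixed pair of pants and have bounded overlap, both with absolute constants. The
complement in $\Sigma$ of either copy of $S_i$ is connected, because there are other
necks, and it has three boundary curves. Thus Remark \ref{inj} applies. We use
Lemma \ref{gap} on all the lifts of all the $S_i$, and add.
\end{proof}

Next we choose the profiles. Put $\gamma_0=4C_0$. In the flat case $j=1$, formula
\eqref{gamma} becomes
$$\gamma=1-\int_0^1\frac{W-1}{r^2}\,dr .$$

\begin{lemma}\label{profiles}
There is a smooth family of profiles $\omega_t$, $t\geq t_0$, such that
$\gamma=\gamma_0$ for all $t$ in the flat case, and $\int_0^4W_t\,dr\to\infty$ as
$t\to\infty$. Here $W_t=\sqrt{r^2+\omega_t^2}$.
\end{lemma}

\begin{proof}
Let $\beta\leq1$ be a profile, and let $\beta_1\geq0$ be a non-zero smooth even
function with compact support in $\{1/2<|r|<1\}$. Consider
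$\omega(r)=\beta(tr)+\mu\beta_1(r)$ for $t\geq2$ and $\mu\geq0$. If $\mu=0$, then
$W\leq1+r^2/2$ on $[0,1/t]$ and $W=r$ on $[1/t,1]$. So
$$\gamma\geq t-\log t-\frac1{2t},$$
which exceeds $\gamma_0$ for $t\geq t_0$, say. The term $\mu\beta_1$ lowers $\gamma$
by an amount which is independent of $t$, has positive derivative for $\mu>0$, and
tends to infinity with $\mu$. Hence there is a unique $\mu(t)>0$ for which
$\gamma=\gamma_0$. It is smooth in $t$, and $\mu(t)\to\infty$.
\end{proof}

Let $t_*>t_0$ be a number to be fixed below. We give the $i$-th neck the profile
$\omega_{t_i}$, where
$$\mathbf t=(t_1,\dots,t_k)\in[t_0,t_*]^k .$$
The set $\Sigma\subset M\times\R/2\pi\Z$ does not depend on $\mathbf t$; only the
ambient metric does. Use the fiber coordinate $z$ near the points $p_i$ and $z-\sigma$
elsewhere. In these charts the metric and $\Sigma$ range over compact families. So
they have bounded geometry, and $\Sigma$ has a tubular neighborhood of fixed width,
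uniformly in $\eps$ and $\mathbf t$.

For small $\eps$ we have $\gamma\geq2C_0$ on all the necks. By Lemmas \ref{coupling}
and \ref{uniform}, every admissible $f$ then satisfies
\begin{equation}\label{coer0}
Q(f)\geq\frac12\int_{\Sigma_0}|\nabla f|^2
+\int_{\mathcal N}u^2\big(\partial_r(f/u)\big)^2
\geq\frac1{2C_0}\int_{\Sigma_0}f^2 .
\end{equation}
The function $u$ lies between two positive constants. Integrating $\partial_r(f/u)$
from $\partial\Sigma_0$, we see that the middle expression also controls
$\int_{\mathcal N}f^2$. As $V$ is bounded, there is a constant $c_0>0$ such that
\begin{equation}\label{coer}
Q(f)\geq c_0\int\big(|\nabla f|^2+f^2\big)\qquad\text{for every admissible }f .
\end{equation}

\begin{lemma}\label{linear}
Let $\eps$ be small. Given $\phi\in L^\infty(\Sigma)$ and numbers $m_i^\pm$, there are
a unique $f\in W^{2,2}(\Sigma)$ and unique numbers $e_i^\pm$ such that
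\begin{equation}\label{lin}
Lf=\phi+\sum_{i,\pm}e_i^\pm\zeta_i^\pm,\qquad \int_\Sigma f\zeta_i^\pm=m_i^\pm .
\end{equation}
They satisfy $|e|\leq C(\|\phi\|_\infty+|m|)$ and, if $\phi\in C^{0,1/2}$,
$$\|f\|_{C^{2,1/2}}\leq C\big(\|\phi\|_{C^{0,1/2}}+|m|\big).$$
Moreover, there is an absolute constant $C_1$ such that $|e|\leq C_1$ whenever $m=0$,
$|\phi|\leq2$ and $\phi$ vanishes on the necks.
\end{lemma}

\begin{proof}
By subtracting from $f$ a combination of the $\zeta_i^\pm$, we may assume $m=0$.
Existence and uniqueness then follow from \eqref{coer}, the Lax--Milgram theorem and
elliptic regularity.

To obtain bounds independent of $k$ we use a weight. Let $\Pi:M\to M$ collapse each
$D_4(p_i)$ to its center, be the identity outside the disks $D_5(p_i)$, and interpolate
linearly in $r$ in between. For $x_0\in M$ and $\delta>0$, define on $\Sigma$
$$\rho=\exp\big(-\delta\,d(x_0,\Pi\circ\pi)\big).$$
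This function is constant over each $D_4(p_i)$. So $\rho f$ is admissible and
$\nabla\rho$ is supported in $\Sigma_0$. Also $|\nabla\rho|\leq C\delta\rho$ with $C$
absolute. When we multiply \eqref{lin} by $\rho^2f$ and integrate, the terms with
$e_i^\pm$ disappear, and
$$Q(\rho f)=-\int_\Sigma\rho^2f\phi+\int_{\Sigma_0}f^2|\nabla\rho|^2 .$$
By \eqref{coer0}, we can fix an absolute $\delta$ for which the last term is at most
$\frac12Q(\rho f)$. Thus
\begin{equation}\label{weighted}
Q(\rho f)\leq2\int_\Sigma\rho^2|f\phi| .
\end{equation}

For small $\eps$ the curvature of $M$ is at least $-\delta^2$. By volume comparison,
$\int_{\Sigma_0}\rho^2$ is bounded by an absolute constant, and
$\int_\Sigma\rho^2\leq C$. Now \eqref{coer} and \eqref{weighted} give
$\|\rho f\|_{L^2(\Sigma)}\leq C\|\phi\|_\infty$. If $\phi$ vanishes on the necks, then
\eqref{coer0} and \eqref{weighted} give
$\|\rho f\|_{L^2(\Sigma_0)}\leq C\|\phi\|_\infty$ with $C$ absolute. Since $x_0$ is
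arbitrary, these are uniform local $L^2$ bounds for $f$.

Let $\eta(r)$ be a fixed cutoff, supported in the annulus $1<r<4$ of $\Sigma^\pm$
around $p_i$ and equal to $1$ on $[2,3]$. Then
$$e_i^\pm=\int_\Sigma\big(f\Delta\eta-\phi\eta\big).$$
This proves both bounds for $e$. The bound for $f$ follows from the interior
$W^{2,p}$ and Schauder estimates.
\end{proof}

The first-order term in $h$ of the surface we seek should solve $Lf=2$. We now show
that the parameters $t_i$ can change the signs of the numbers $e_i^\pm$ in this problem.

\begin{lemma}\label{signs}
One can choose $t_*$ and a continuous function $m:[t_0,t_*]\to\R$ with the following
property. For small $\eps$ and every $\mathbf t$, the solution of \eqref{lin} with
$\phi=2$ and $m_i^\pm=m(t_i)$ satisfies
$$e_i^\pm\geq1\quad\text{if }t_i=t_0,\qquad\qquad
e_i^\pm\leq-1\quad\text{if }t_i=t_* .$$
\end{lemma}

\begin{proof}
Consider first the flat neck with profile $\omega_t$, extended to $|r|\leq4$. On
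functions of $r$, its Jacobi operator is $L_tv=W_t^{-1}(W_tv')'+Vv$. The solution
$u=\nu G$ of Lemma \ref{coupling} is even, and $u=G=\gamma_0-\log r>0$ on $[1,4]$.
Given constants $w$ and $B$, let $v$ solve
$$L_tv=2+B\,\zeta(|r|),\qquad v(4)=w,\qquad v'(4)=0 .$$
This solution is even if and only if $v'(0)=0$. Green's formula gives
$$\int_0^4u\,(2+B\zeta)\,W_t\,dr=\Big[W_t(uv'-u'v)\Big]_0^4=w-v'(0).$$
Since $uW_t=rG$ and $r^2G'=-W_t$, we have
$2\int_0^4uW_t\,dr=16\,G(4)+\int_0^4W_t\,dr$. So $v$ is even exactly when $B$ equals
$$B(t)=\frac{w-16(\gamma_0-\log4)-\int_0^4W_t\,dr}
{\int_2^3(\gamma_0-\log r)\,\zeta(r)\,r\,dr}\,.$$
The denominator is positive and independent of $t$. Choose $w$ so that
$B(t_0)=C_1+2$. By Lemma \ref{profiles}, we can then choose $t_*$ so that
$B(t_*)\leq-C_1-2$. This is legitimate because $C_1$ does not depend on $t_*$. Let
$v_t$ be the even solution, and put $m(t)=2\pi\int_2^3v_t\,\zeta\,r\,dr$.

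Return now to $\Sigma$. Let $f_0$ equal $v_{t_i}(r)$ over each $D_4(p_i)$, and $w$
elsewhere. It is of class $C^{1,1}$, and $\int f_0\zeta_i^\pm=m(t_i)$. Let $\chi$ be
the characteristic function of the part of $\Sigma$ over
$M\setminus\bigcup D_4(p_i)$. Since $j\to1$ smoothly,
$$Lf_0=2-2\chi+\sum_{i,\pm}B(t_i)\zeta_i^\pm+o(1)$$
in $L^\infty$ as $\eps\to0$, uniformly in $\mathbf t$. Hence $f-f_0$ and the numbers
$e_i^\pm-B(t_i)$ solve \eqref{lin} with $m=0$ and $\phi=2\chi+o(1)$. By
Lemma \ref{linear},
$$|e_i^\pm-B(t_i)|\leq C_1+o(1),$$
and the result follows.
\end{proof}

There are $2k$ numbers $e_i^\pm$ and only $k$ parameters $t_i$. The remaining
parameters come from changing $\alpha$ away from the necks.

\begin{lemma}\label{field}
For $q\in\R^k$ with $\sum q_i=0$, there is a vector field $Y_q$ on $M$, linear in $q$
and vanishing on the disks $D_{3/2}(p_i)$, such that
$$\dv Y_q=\sum q_i\bar\zeta_i,\qquad
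\|Y_q\|_{C^l}\leq C(l)\,\eps^{-1}|q|\quad\text{for every }l .$$
\end{lemma}

\begin{proof}
Solve $\Delta\psi=\sum q_i\bar\zeta_i$ on $M$. In the original metric $g$, the
Laplacian of $\psi$ is bounded by $C\eps^{-2}|q|$, and hence so is its gradient. In the
rescaled metric this reads $|\nabla\psi|\leq C\eps^{-1}|q|$. Interior estimates give the
same bound for the higher derivatives. On $D_2(p_i)$ the function $\psi$ is harmonic,
so $\nabla\psi=J\nabla\psi_i$ there, with $\psi_i(p_i)=0$. Take
$Y_q=\nabla\psi-\sum J\nabla(\eta_i\psi_i)$, where $\eta_i$ is a fixed radial cutoff
supported in $D_2(p_i)$ and equal to $1$ on $D_{3/2}(p_i)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a closed oriented Riemannian surface and let $H\geq0$. There is a smooth
$1$-form $\alpha$ on $M$ such that $\E_\alpha$ contains a complete stable $H$-surface,
diffeomorphic to $\R^2$, whose angle function changes sign. It is the universal cover
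of a closed embedded surface in the quotient of $\E_\alpha$ by a vertical translation.
\end{theorem}

\begin{proof}
The case $H=0$ is contained in the proof of Theorem \ref{minimal}, so let $H>0$. Let
$\alpha_{\mathbf t}$ be the form \eqref{alpha} for the profiles $\omega_{t_i}$. If
$\sum q_i=0$ and $|q|/\eps$ is small, put
$$\alpha_{\mathbf t,q}=\alpha_{\mathbf t}+\frac{Y_q^\flat}{\sqrt{1-|Y_q|^2}}\,.$$
For small $f\in C^{2,1/2}(\Sigma)$, let $\Sigma_f$ be the normal graph of $f$ over
$\Sigma$, taken in the metric defined by $\alpha_{\mathbf t}$. Let $\mathcal H(f)$ be
twice its mean curvature in the metric defined by $\alpha_{\mathbf t,q}$, regarded as a
function on $\Sigma$. The supports of $a$ and $Y_q$ are disjoint, so \eqref{graph} gives
\begin{equation}\label{base}
\mathcal H(0)=\sum q_i(\zeta_i^+-\zeta_i^-).
\end{equation}
For the moment we treat $h$ as a free parameter, and consider the following system for
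$(f,b,c)$:
\begin{equation}\label{system}
\begin{split}
\mathcal H(f)&=2h+\sum b_i(\zeta_i^++\zeta_i^-)+\sum c_i(\zeta_i^+-\zeta_i^-),\\
\int_\Sigma f\zeta_i^\pm&=h\,m(t_i).
\end{split}
\end{equation}
The proof has three steps. We solve \eqref{system}, then choose $(\mathbf t,q)$ so that
$b=c=0$, and finally check stability.

\medskip
\textbf{Claim A:} There are constants $\delta_0,C_2>0$ with the following property. If
$\eps$ is small, $|h|\leq\delta_0$ and $|q|\leq\delta_0\eps$, then \eqref{system} has a
solution, continuous in $(\mathbf t,q)$, such that
\begin{gather}
\|f\|_{C^{2,1/2}}\leq C_2|h|,\qquad |c-q|\leq C_2h^2,\qquad \sum c_i=0,\label{A1}\\
\Big|b_i-\frac h2\,(e_i^++e_i^-)\Big|\leq C_2|h|\Big(|h|+\frac{|q|}\eps\Big).\label{A2}
\end{gather}
Here $e_i^\pm$ are the numbers of Lemma \ref{signs}.

\smallskip
\emph{Proof of Claim A:} By \eqref{base}, $(f,b,c)=(0,0,q)$ is a solution for $h=0$.
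Because the geometry is bounded, $\mathcal H$ is a smooth map from a fixed ball of
$C^{2,1/2}$ to $C^{0,1/2}$, with uniform bounds on its first two derivatives. By
Lemma \ref{field}, its derivative at $0$ differs from $L$ by $O(|q|/\eps)$. So, by
Lemma \ref{linear}, the linearization of \eqref{system} at $(0,0,q)$ has a uniformly
bounded inverse if $\delta_0$ is small.

The implicit function theorem now gives a solution for $|h|\leq\delta_0$, after
decreasing $\delta_0$. It is unique in a fixed ball around $(0,0,q)$ and continuous in
$(\mathbf t,q)$, and its first two derivatives in $h$ are uniformly bounded. This gives
the bound for $f$. When $q=0$, the derivative of \eqref{system} in $h$ at $h=0$ is the
problem of Lemma \ref{signs}. For general $q$ this derivative changes by
$O(|q|/\eps)$, and \eqref{A2} follows.

The translation $\iota:z\mapsto z+\pi$ is an isometry of all the metrics involved. It
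preserves $\Sigma$, exchanges $\zeta_i^+$ and $\zeta_i^-$, and reverses $N$. Hence
$\iota(\Sigma_f)=\Sigma_{-f\circ\iota}$ and
$$\mathcal H(-f\circ\iota)=-\mathcal H(f)\circ\iota .$$
So if $(f,b,c)$ solves \eqref{system} for $h$, then $(-f\circ\iota,-b,c)$ solves it for
$-h$. By uniqueness, $c$ is an even function of $h$. Therefore $|c-q|\leq C_2h^2$.

Let $\nu_f$ be the angle function of $\Sigma_f$. Since $\xi$ is a Killing field and
$\Sigma_f$ is closed and bounds a region,
$$\int_{\Sigma_f}\mathcal H(f)\,\nu_f=0\qquad\text{and}\qquad\int_{\Sigma_f}\nu_f=0 .$$
The product of $\nu_f$ with the area form of $\Sigma_f$ is the pull-back of the area
form of $M$. Moreover, the points of $\Sigma_0$ are displaced along the fibers, because
these are geodesics normal to $\Sigma_0$ when $q=0$. Thus
$\int_{\Sigma_f}\zeta_i^\pm\nu_f=\pm1$. Multiplying the first equation of
\eqref{system} by $\nu_f$ and integrating gives $\sum c_i=0$.
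\hfill$\blacksquare$

\medskip
\textbf{Claim B:} If $h=\eps H$ and $\eps$ is small, there is a pair $(\mathbf t,q)$,
with $|q|\leq C_2h^2$, for which $b=c=0$.

\smallskip
\emph{Proof of Claim B:} Consider the compact convex set
$$\mathcal K=[t_0,t_*]^k\times\Big\{q\in\R^k:\ \sum q_i=0,\ |q|\leq C_2h^2\Big\}.$$
On $\mathcal K$ we have $|q|/\eps\leq C_2H^2\eps$, which tends to $0$. So Claim A applies
for small $\eps$. By \eqref{A2} and Lemma \ref{signs},
\begin{equation}\label{faces}
b_i>0\quad\text{if }t_i=t_0,\qquad\qquad b_i<0\quad\text{if }t_i=t_* .
\end{equation}
Let $P:\R\to[t_0,t_*]$ be the nearest point projection. By \eqref{A1}, the continuous map
$$(\mathbf t,q)\longmapsto\big(P(t_1+b_1),\dots,P(t_k+b_k),\ q-c\big)$$
sends $\mathcal K$ into itself. It has a fixed point by Brouwer's theorem. At this point
$c=0$. By \eqref{faces}, no $t_i$ is an endpoint of the interval, and so $b=0$.
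\hfill$\blacksquare$

\medskip
For these parameters, $\Sigma_f$ is a closed embedded surface of constant mean curvature
$h$. It is smooth by elliptic regularity.

\medskip
\textbf{Claim C:} For small $\eps$, the universal cover of $\Sigma_f$ is stable and
$\nu_f$ changes sign.

\smallskip
\emph{Proof of Claim C:} Both $\|f\|_{C^{2,1/2}}$ and $\|Y_q\|_{C^2}$ are $O(\eps)$. So
the induced metric, the potential $V$ and the angle function of $\Sigma_f$ differ from
those of the minimal surface $\Sigma$ by $O(\eps)$, uniformly. In particular $\nu_f$
changes sign. By \eqref{coer}, the second variation of the universal cover of
$\Sigma_f$, evaluated on a compactly supported function $\varphi$, is at least
$$\big(c_0-O(\eps)\big)\int_{\wt\Sigma}\big(|\nabla\varphi|^2+\varphi^2\big).$$
This is non-negative for small $\eps$.
\hfill$\blacksquare$

\medskip
Fix such an $\eps$, multiply the ambient metric by $\eps^2$, and take $\eps z$ as the new
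fiber coordinate. The base becomes $(M,g)$, the $1$-form becomes
$\alpha=\eps\,\alpha_{\mathbf t,q}$, and the mean curvature becomes $h/\eps=H$. The
universal cover of $\Sigma_f$ is a complete plane, and its immersion lifts to
$\E_\alpha$.
\end{proof}

\begin{corollary}\label{forms}
Let $M$ be a round sphere, the Euclidean plane or a hyperbolic plane, and let $H>0$.
There is a Killing submersion over $M$, with bounded bundle curvature, which contains a
complete non-compact stable $H$-surface. Over $\R^2$ one can arrange that
$|\tau|\leq CH$, with $C$ independent of $H$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a closed oriented quotient of $M$, and lift the form and the
surface. Over $\R^2$, do this for $H=1$ and then rescale; $H$ and $\tau$ scale in the
same way.
\end{proof}

\begin{remark}
Over $\R^2$, Rosenberg's condition \eqref{ros} shows that a complete non-compact stable
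$H$-surface has $H\leq\sup|\tau|/\sqrt3$. By Corollary \ref{forms}, this estimate is
optimal up to the value of the constant, whereas \eqref{sharp} would have forced $H=0$.
\end{remark}

\begin{remark}
Our examples have two limitations. First, $\tau$ is far from constant in them, so they
say nothing about $\E(\kappa,\tau)$ or about the products $M\times\R$. Second, the
stable surfaces are immersed, not embedded. The closed embedded surfaces which they cover
are unstable, since the Jacobi function $\nu$ changes sign. This agrees with the theorem
of Lerma and Manzano \cite{LM}.
\end{remark}

\end{document}
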